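\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tn}{\otimes}
\newcommand{\lolli}{\multimap}

\title{Promonoidal Units without Naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of multiplicative linear logic without units needs no unit object, but it does need a promonoidal unit. Houston proved that, given a braiding, such a unit exists exactly when a certain canonical natural transformation is invertible. We show that its existence depends only on the multiplication table of isomorphism classes. An associative tensor profunctor on a small category $\C$ has a unit if and only if every functor $X:\C\to\Set$ satisfies $K*X\cong X\cong X*K'$ for some functors $K$ and $K'$, where $*$ is convolution. No braiding is assumed, $K$ and $K'$ may vary with $X$, and the isomorphisms are arbitrary. The left half of the condition already yields a natural left unit.

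We deduce characterisations of the intuitionistic and star-autonomous models. Examples show that the condition cannot be restricted to representable or finitely presentable functors, and that the theorem fails for categories enriched in vector spaces.
\end{abstract}

\section{Introduction}

\subsection{Units without naturality}
How much must one know about a tensor product to be sure that it has a unit? This question arises in the semantics of multiplicative linear logic without units. A model $\C$ of that logic need not contain a unit object, yet it must interpret sequents with no hypotheses. Houston, Hughes and Schalk \cite{HHS,Houston} identified the substitute as a functor $J:\C\to\Set$ that makes $\C$ promonoidal in the sense of Day \cite{Day}. Equivalently, $J$ is a unit for the convolution product $*$ on $[\C,\Set]$. To recognise the models is therefore to recognise when convolution is unital.

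Houston's answer \cite[\S8.3]{Houston} applies to any braided \emph{prosemigroup category}, by which we mean a promonoidal category with the unit left out. From the tensor he builds a functor $\Lin$ of linear elements, and a natural transformation
\[
  \lambda'_X:\Lin*X\to X
\]
compatible with the associator. He then proves that a unit exists if and only if $\lambda'$ is invertible.

One might hope to forget the transformation, and to ask only that $K*X$ and $X$ be isomorphic objects for a suitable $K$. For ordinary tensor products this fails at once. Consider countably infinite sets and bijections, under disjoint union: we have $\mathbb N\sqcup X\cong X$ for every $X$, and there is no unit object. For convolution it does suffice, and we need not even use the same $K$ for different $X$.

\begin{thm}\label{thm-main}
For a small prosemigroup category $\C$, the following are equivalent.
\begin{enumerate}
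\item[(a)] $\C$ has a promonoidal unit.
\item[(b)] For every $X:\C\to\Set$ there are $K,K':\C\to\Set$ with $K*X\cong X\cong X*K'$.
\item[(c)] Some $D:\C\to\Set$ divides every functor on both sides: for every $X$ there are $Y,Y'$ with $D*Y\cong X\cong Y'*D$.
\end{enumerate}
In particular, a braided prosemigroup category has a unit if and only if every $X$ is isomorphic to $K*X$ for some $K$.
\end{thm}

Houston's hypotheses give (b) immediately, with $K=K'=\Lin$. The theorem dispenses with the braiding, the particular candidate $\Lin$, the compatibility with the associator, the naturality in $X$, and the requirement that one functor serve for all $X$. We obtain it from a one-sided statement.

\begin{thm}\label{thm-left}
Let $\C$ be a small prosemigroup category in which every $X:\C\to\Set$ is isomorphic to $K*X$ for some $K$. Then there is a functor $J$ for which $J*-$ is naturally isomorphic to the identity.
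\end{thm}

\subsection{The semigroup approach}
Condition (b) says that, in the large semigroup of isomorphism classes of functors, every element has a left identity and a right identity. Semigroup theory alone will not take us from there to a unit. The natural numbers under $\min$ satisfy the condition and have no identity. In a ring the condition gives a common identity for each finite subset \cite{Tominaga}, but in general for no more. And an identity element of the semigroup would still tell us nothing directly about morphisms.

There are thus two gaps, and we close them separately. After some background in Section~\ref{s-conv}, we use infinite coproducts in Section~\ref{s-common} to find a common identity for any \emph{set} of functors. In Section~\ref{s-rigid} we use quotients of representables to turn information about objects into information about morphisms. Section~\ref{s-main} proves the theorems and returns to linear logic, and Section~\ref{s-examples} marks their limits.

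\subsection{Prerequisites}
We use coends, colimits of set-valued functors, and elementary cardinal arithmetic with the axiom of choice. The facts we need about promonoidal categories are stated in Section~\ref{s-conv}. Linear logic enters only through the definitions of its models, which are recalled where they are used.

\subsection{Other approaches}
Saavedra \cite{Saavedra} and Kock \cite{Kock} showed that the coherence axioms for a unit can be discarded: it is enough to have $J*J\cong J$, with $J*-$ and $-*J$ fully faithful. Higher-dimensional versions are due to Joyal and Kock \cite{JK} and Lurie \cite[\S5.4.3]{Lurie}. These criteria start from a single candidate whose action on morphisms is already under control, and we use the Saavedra--Kock criterion as our last step.

Stroi\'nski \cite{Stroinski} proved that rigid semigroup categories are promonoidal, which removes the symmetry from Houston's results on compact closure; see also \cite{KMZ}. There the unit is built from natural adjunction data. Other presentations of the models of unitless linear logic appear in \cite{LS,DP}, and these too take natural transformations as part of the structure.

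\section{Convolution}\label{s-conv}

\subsection{Basic definitions}
Throughout, $\C$ is a small category and $\M=[\C,\Set]$. We write $h_A$ for $\C(A,-)$, and $\R$ for the full subcategory of $\M$ on the functors isomorphic to some $h_A$. Restriction to $\R$ is an equivalence from the cocontinuous functors $\M\to\M$ to the functors $\R\to\M$.

\begin{definition}
A \emph{prosemigroup structure} on $\C$ consists of a functor $P:\C\op\times\C\op\times\C\to\Set$ and a natural isomorphism
\[
 \int^{U}P(A,U;E)\times P(B,C;U)\;\cong\;\int^{U}P(A,B;U)\times P(U,C;E)
\]
satisfying the pentagon axiom. Its \emph{convolution} product on $\M$ is
\[
 (X*Y)(C)=\int^{A,B}X(A)\times Y(B)\times P(A,B;C).
\]
\end{definition}

Convolution is cocontinuous in each variable and has an associator satisfying the pentagon. Every such product on $\M$ arises in this way, and a promonoidal unit for $\C$ is the same thing as a monoidal unit for $(\M,*)$ \cite{Day,ImKelly}. A braiding on $\C$ gives isomorphisms $X*Y\cong Y*X$. An associative tensor product on $\C$ gives a prosemigroup structure $P(A,B;C)=\C(A\tn B,C)$, for which $h_A*h_B\cong h_{A\tn B}$ naturally.

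\subsection{Identities and units}
\begin{definition}
We say that $K$ \emph{fixes} $X$ if there is an isomorphism $K*X\cong X$ in $\M$. We say that $\C$ has \emph{local left identities} if every $X\in\M$ is fixed by some $K\in\M$. A \emph{left unit} is a functor $J$ such that $J*-$ is naturally isomorphic to the identity of $\M$; \emph{right units} are defined dually.
\end{definition}

\begin{lemma}\label{l-saavedra}
If $\C$ has a left unit and a right unit, then it has a promonoidal unit.
\end{lemma}
\begin{proof}
For a left unit $J$ and a right unit $J'$ we have $J\cong J*J'\cong J'$. Hence $J*J\cong J$, and both $J*-$ and $-*J$ are fully faithful. By \cite[\S2]{Kock}, an object with these properties carries left and right unit isomorphisms satisfying the triangle axiom.
\end{proof}

\section{Common identities}\label{s-common}
A functor is \emph{connected} if its category of elements is non-empty and connected. Every $X\in\M$ is the coproduct of its connected components. For connected $E$, let $[X:E]$ be the cardinal number of components of $X$ isomorphic to $E$. These multiplicities are additive over coproducts, and determine $X$ up to isomorphism. We call $X$ \emph{multiplicity-free} if they are all at most $1$. The coproduct of $\kappa$ copies of $X$ is written $\kappa\cdot X$.

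We shall often use the following observation. Suppose that $K$ fixes a connected functor $X$. Then $X$ is the coproduct of the functors $E*X$, for $E$ a component of $K$, so
\begin{equation}\label{eq-one}
 \text{exactly one component $E$ of $K$ has $E*X\cong X$, and the others have $E*X=\varnothing$.}
\end{equation}

\subsection{The finite case}
A functor that fixes a coproduct may mix up the summands. We can prevent this by repeating each summand a suitable number of times.

\begin{lemma}\label{l-weights}
Let $B_1,\dots,B_N$ be functors whose coproduct is multiplicity-free, and put $n_j=N+j-1$. If $K$ fixes $T=\coprod_j n_j\cdot B_j$, then $K$ fixes each $B_j$.
\end{lemma}
\begin{proof}
For every connected $E$ we have
\[
  \sum_j n_j\,[K*B_j:E]=[T:E].
\]
If $E$ occurs in no $B_i$, then every term on the left is zero. If $E$ occurs in $B_i$, then the right side is $n_i$. The numbers $n_j$ are distinct and lie between $N$ and $2N-1$, so a sum of two or more of them exceeds $n_i$. Thus $[K*B_j:E]$ is $1$ for $j=i$ and $0$ otherwise. In both cases $[K*B_j:E]=[B_j:E]$.
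\end{proof}

\begin{lemma}\label{l-finite}
If $\C$ has local left identities, then any finite family of multiplicity-free functors is fixed by a single $K$.
\end{lemma}
\begin{proof}
Take one representative of each isomorphism class of component occurring in the family. Sort the representatives into finitely many blocks, according to the set of members of the family in which they occur, and let $B_1,\dots,B_N$ be the coproducts of the blocks. By Lemma~\ref{l-weights}, some $K$ fixes every $B_j$. Each member of the family is a coproduct of some of the $B_j$.
\end{proof}

\subsection{The infinite case}
Infinite cardinals absorb smaller ones, so as weights they give less information than the numbers $n_j$. We use them to make $K*X$ a non-zero multiple of $X$, and then return to finite weights to correct the multiplicity.

\begin{propn}\label{p-common}
If $\C$ has local left identities, then for every set of objects of $\M$ there is a single $K$ that fixes them all.
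\end{propn}
\begin{proof}
On passing to components, it suffices to treat a set $\cS$ of pairwise non-isomorphic connected functors. We use induction on its cardinality $\gamma$. Lemma~\ref{l-finite} covers finite $\gamma$. So let $\gamma$ be infinite, regard it as an initial ordinal, and write $\cS=\{X_\alpha:\alpha<\gamma\}$.

\emph{Step 1: identities for initial segments.}
We define sets $\cS_\alpha$ of connected functors, and functors $K_\alpha$, by recursion on $\alpha<\gamma$. The set $\cS_\alpha$ consists of the $X_\beta$ with $\beta\le\alpha$ and the components of the $K_\beta$ with $\beta<\alpha$. The functor $K_\alpha$ is to fix every member of $\cS_\alpha$, and to have at most $|\cS_\alpha|$ components. To see that it exists, note that
\[
  |\cS_\alpha|\le|\alpha+1|+\sum_{\beta<\alpha}|\cS_\beta|.
\]
Inductively, $\cS_\alpha$ is finite for finite $\alpha$ and has at most $|\alpha|$ members for infinite $\alpha$. Thus $|\cS_\alpha|<\gamma$, and the induction hypothesis gives a functor fixing all its members. By \eqref{eq-one} we need keep only one component of that functor for each member.

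The sets $\cS_\alpha$ increase with $\alpha$. Their union $\cS'$ contains $\cS$ and every component of every $K_\alpha$.

\emph{Step 2: a functor that acts by scalars.}
Choose cardinals $\kappa_\alpha>\gamma+\sum_{\beta<\alpha}\kappa_\beta$, and let $K$ fix
\[
  T=\coprod_{\alpha<\gamma}\kappa_\alpha\cdot K_\alpha .
\]
Let $E$ be a component of $K*K_\alpha$. Since $\kappa_\alpha\cdot(K*K_\alpha)$ is a summand of $K*T\cong T$, we have $[T:E]\ge\kappa_\alpha$. The terms of $T$ with index below $\alpha$ have fewer than $\kappa_\alpha$ components altogether. So $E$ is isomorphic to a component of $K_\beta$ for some $\beta\ge\alpha$.

Now take $X\in\cS_\alpha$. It is fixed by every such $K_\beta$, so by \eqref{eq-one} each $E*X$ is empty or isomorphic to $X$. As $K*X\cong(K*K_\alpha)*X$, we conclude that
\[
  K*X\cong\mu_X\cdot X\qquad(X\in\cS')
\]
for certain cardinals $\mu_X$.

\emph{Step 3: the scalars are non-zero.}
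Every component $E$ of $T$ is isomorphic to a member of $\cS'$, so $[K*T:E]=\mu_E\,[T:E]$. Since $K*T\cong T$, this forces $\mu_E\ne0$. For any $X\in\cS_\alpha$, some component $E$ of $K_\alpha$ has $E*X\cong X$. Then $K*X\cong(K*E)*X\cong\mu_E\cdot X$, and so $\mu_X\neq0$.

\emph{Step 4: removing the scalars.}
Let $\overline K$ be the coproduct of one component of $K$ from each isomorphism class. For $X\in\cS$, the functor $\overline K*X$ is a summand of $K*X$, and is non-empty because $K*X$ is. Hence $\overline K*X\cong\nu_X\cdot X$ with $\nu_X\ge1$.

Both $\overline K$ and $S=\coprod_{X\in\cS}X$ are multiplicity-free, so by Lemma~\ref{l-finite} some $L$ fixes both. Then
\[
  \nu_X\cdot(L*X)\cong (L*\overline K)*X\cong\overline K*X\cong\nu_X\cdot X,
\]
so every component of $L*X$ is isomorphic to $X$. This holds for each $X\in\cS$, and the members of $\cS$ are pairwise non-isomorphic. Therefore $[L*X:X]=[L*S:X]=[S:X]=1$, and $L$ fixes $X$.
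\end{proof}

\section{Some rigidity results}\label{s-rigid}
Call an object of $\M$ \emph{cyclic} if it is a quotient of a representable. In this section, $F:\M\to\M$ is a cocontinuous functor such that
\[
  FQ\cong Q\quad\text{for every cyclic }Q,
\]
with no naturality assumed. In particular $F$ maps $\R$ to itself. We shall show that there it is \emph{pseudomonic}: faithful, and full on isomorphisms. Both proofs use the fact that a map out of a representable lifts along any quotient map.

\begin{lemma}\label{l-faithful}
$F$ is faithful on $\R$.
\end{lemma}
\begin{proof}
Say that $Y\in\M$ is \emph{separated} if $Fu=Fv$ implies $u=v$, for all $A$ and all $u,v:h_A\to Y$. This property of $Y$ is invariant under isomorphism. We must show that every $H\in\R$ has it.

Let $q:H\to Q$ be the joint coequaliser of all the pairs $u,v:h_A\to H$ with $Fu=Fv$. Since $F$ preserves this colimit, $Fq$ is invertible. As $H$ and $Q$ are cyclic,
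\[
  H\cong FH\cong FQ\cong Q.
\]
It remains to see that $Q$ is separated. Any two maps $h_A\to Q$ have the form $qu$ and $qv$. If $F(qu)=F(qv)$, then $Fu=Fv$ because $Fq$ is invertible, and so $qu=qv$ by the definition of $q$.
\end{proof}

\begin{lemma}\label{l-isos}
For $H,H'\in\R$, every isomorphism $FH'\to FH$ is the image under $F$ of an isomorphism $H'\to H$.
\end{lemma}
\begin{proof}
If there is such an isomorphism, then $H'\cong FH'\cong FH\cong H$, so we may take $H'=H$. Put $G=\operatorname{Aut}(H)$, choose an isomorphism $\iota:FH\to H$, and let $G'$ be the subgroup of $G$ consisting of the maps $\iota\circ Fg\circ\iota^{-1}$ with $g\in G$. We must show that $G'=G$.

Let $q:H\to H/G$ and $q':H\to H/G'$ be the orbit maps. By Yoneda, an endomorphism $w$ of $H$ satisfies $qw=q$ if and only if $w\in G$, and likewise for $q'$ and $G'$. Since $F$ preserves colimits and $H/G$ is cyclic, we have $H/G'\cong F(H/G)\cong H/G$. Choose an isomorphism $s:H/G'\to H/G$, and lifts $u,v:H\to H$ with
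\[
  qu=sq',\qquad q'v=s^{-1}q .
\]
Then $quv=q$ and $q'vu=q'$, so both $uv$ and $vu$ are invertible. Hence $u$ is invertible, that is, $u\in G$. It follows that $sq'=qu=q$. For any $g\in G$ we now have $q'g=s^{-1}qg=s^{-1}q=q'$, and so $g\in G'$.
\end{proof}

\begin{propn}\label{p-rigid}
If in addition there is a natural isomorphism $\theta:FF\to F$, then $F$ is naturally isomorphic to the identity.
\end{propn}
\begin{proof}
For $H\in\R$, Lemma~\ref{l-isos} gives an isomorphism $t_H:FH\to H$ with $Ft_H=\theta_H$. For $f:H\to H'$ in $\R$ we have
\[
  F(f\circ t_H)=Ff\circ\theta_H=\theta_{H'}\circ FFf=F(t_{H'}\circ Ff).
\]
By Lemma~\ref{l-faithful}, $t$ is natural. The cocontinuous functors $F$ and $1_\M$ are thus isomorphic on $\R$, and hence on $\M$.
\end{proof}

\section{Units without naturality}\label{s-main}

\subsection{The promonoidal unit}
The \emph{size} of $X\in\M$ is its total number of elements. Fix an infinite cardinal $\m$ that bounds the number of arrows of $\C$ and the cardinality of every set $P(A,B;C)$. Call $X$ \emph{small} if its size is at most $\m$. Cyclic functors are small, and so is the convolution of two small functors. Up to isomorphism, the small functors form a set.

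Proposition~\ref{p-common} will supply a functor $K$ fixing all of them. To apply Proposition~\ref{p-rigid} we need $K*-$ to be idempotent, and $K$ may be too large to be among the functors it is known to fix. We get round this with a closure argument of the kind usual for accessible categories \cite{MP}.

\begin{propn}\label{p-recognise}
A functor $K$ that fixes every small functor is a left unit.
\end{propn}
\begin{proof}
We first find a small subfunctor $J\subseteq K$ such that the induced map $J*h_A\to K*h_A$ is invertible for every $A$. The functor $K$ is the directed union of its small subfunctors $J'$, and a union of at most $\m$ of these is again small. So $K*h_A$ is the directed colimit of the $J'*h_A$. Also $K*h_A\cong h_A$ is small.

We can therefore choose a small $J_0\subseteq K$ such that all the maps $J_0*h_A\to K*h_A$ are surjective. Given a small $J_n$, there are at most $\m$ pairs of elements of the functors $J_n*h_A$ that become equal in $K*h_A$. Each pair becomes equal at some stage of the directed colimit, so there is a small $J_{n+1}\supseteq J_n$ at which they all do. Put $J=\bigcup_nJ_n$. Then $J*h_A$ is the colimit of the $J_n*h_A$, and maps bijectively to $K*h_A$.

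By cocontinuity, the inclusion induces an isomorphism $J*X\to K*X$ for every $X$, naturally in $X$. Since $J$ is small, we may choose an isomorphism $K*J\cong J$. We obtain isomorphisms
\[
  K*(K*X)\cong K*(J*X)\cong(K*J)*X\cong J*X\cong K*X,
\]
all natural in $X$. So Proposition~\ref{p-rigid} applies to $F=K*-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-left}]
By Proposition~\ref{p-common}, some $K$ fixes every small functor. By Proposition~\ref{p-recognise}, it is a left unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Given (a), the unit serves as $D$ in (c).

Given (c), choose $K,K'$ with $K*D\cong D\cong D*K'$. Any $X$ is isomorphic to some $D*Y$, whence $K*X\cong X$, and to some $Y'*D$, whence $X*K'\cong X$. This is (b).

Given (b), Theorem~\ref{thm-left} provides a left unit. Applied to the reversed structure $P(B,A;C)$, it provides a right unit. Lemma~\ref{l-saavedra} then gives (a).

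In the braided case, $K*X\cong X*K$, so either half of (b) implies the other.
\end{proof}

\begin{remark}
Houston shows, without using a braiding, that any promonoidal unit is isomorphic to $\Lin$, by an isomorphism carrying its left unit map to $\lambda'$ \cite[\S8.3]{Houston}. So the unrelated isomorphisms of (b) force the canonical map $\lambda'$ to be invertible.
\end{remark}

For a finite category a single instance of (b) is enough.

\begin{propn}
Let $\C$ be finite. There is a functor $T:\C\to\Set$ of finite size with the following property: a prosemigroup structure on $\C$ has a unit if and only if $K*T\cong T\cong T*K'$ for some $K$ and $K'$.
\end{propn}
\begin{proof}
List the cyclic functors, up to isomorphism, as $B_1,\dots,B_N$. They are connected, so we may form $T$ as in Lemma~\ref{l-weights}. If $K$ fixes $T$ then it fixes every $B_j$, and by Lemma~\ref{l-faithful} the functor $K*-$ is faithful on $\R$. A choice of isomorphisms $K*h_A\cong h_A$ turns it into a faithful endofunctor of $\C$ that is the identity on objects. This permutes the finitely many arrows, so some positive power of it is the identity. The same convolution power of $K$ is then a left unit. Similarly a power of $K'$ is a right unit, and Lemma~\ref{l-saavedra} applies. The converse is clear.
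\end{proof}

\subsection{The intuitionistic case}
A \emph{unitless SMCC} is a category with a symmetric associative tensor, a functor $\lolli$, and a natural isomorphism $\C(A\tn B,C)\cong\C(A,B\lolli C)$. It is a \emph{semi SMCC}, and so a model of unitless intuitionistic multiplicative linear logic, when it has a promonoidal unit \cite[\S8.2]{Houston}. Both of Houston's presentations of these models involve an isomorphism
\begin{equation}\label{eq-hom}
  J(A\lolli B)\cong\C(A,B)
\end{equation}
natural in $A$ and $B$.

\begin{corollary}\label{c-smcc}
A small unitless SMCC $\C$ is a semi SMCC if and only if, for every $X:\C\to\Set$, there is some $K:\C\to\Set$ with
\[
  X\;\cong\;\int^{A}X(A)\times K(A\lolli-).
\]
\end{corollary}
\begin{proof}
By Yoneda,
\[
 (K*X)(B)\cong\int^{U,A}K(U)\times X(A)\times\C(U,A\lolli B)\cong\int^AX(A)\times K(A\lolli B).
\]
Now use the braided case of Theorem~\ref{thm-main}.
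\end{proof}

\subsection{The star-autonomous case}
A \emph{unitless star-autonomous category} is a unitless SMCC with an equivalence $(-)^\bot:\C\op\to\C$ for which $A\lolli B=(A\tn B^\bot)^\bot$. It is \emph{semi star-autonomous} if it is a semi SMCC, so Corollary~\ref{c-smcc} characterises these categories too.

When the hom-sets are finite, as they are for proof nets, we need only test representables. In other words, naturality in $A$ can simply be deleted from \eqref{eq-hom}.

\begin{propn}
Let $\C$ be a small unitless star-autonomous category with finite hom-sets. It is semi star-autonomous if and only if there is a functor $K:\C\to\Set$ such that, for each $A$ separately, the functors $K(A\lolli-)$ and $\C(A,-)$ are isomorphic.
\end{propn}
\begin{proof}
The condition says that $K$ fixes each $h_A$, so it is necessary. Suppose that it holds.

Since $K$ is a quotient of a coproduct of representables $h_U$, the functor $h_A\cong K*h_A$ is a quotient of a coproduct of the functors $h_{U\tn A}$. The element $1_A$ lies in the image of one of these, so $A$ is a retract of some $U\tn A$. Taking $A=V^\bot$ and dualising, we find that $V^{\bot\bot}$ is a retract of some $U\lolli V$. As $(-)^\bot$ is an equivalence, every object is a retract of an implication.

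Now let $f,g:A\to B$ satisfy $K*h_f=K*h_g$. For each $U$ we have $h_U*K\cong h_U$, by symmetry. So $h_U*h_f=h_U*h_g$, which gives $U\tn f=U\tn g$ and hence $f\tn U=g\tn U$. By currying, $if=ig$ for every arrow $i:B\to U\lolli V$. Taking $i$ to be a split monomorphism gives $f=g$.

Thus $K*-$ is faithful on $\R$. It preserves the isomorphism class of each object of $\R$, and the hom-sets are finite, so it is an equivalence of $\R$. Being cocontinuous, it is an equivalence of $\M$. By symmetry so is $-*K$, and condition (c) of Theorem~\ref{thm-main} holds with $D=K$.
\end{proof}

\begin{remark}
Duality can also take the place of symmetry in the one-sided test. Let $\C$ have an associative tensor, an equivalence $(-)^\bot:\C\op\to\C$, and natural bijections $\C(A\tn B,C^\bot)\cong\C(B\tn C,A^\bot)$. If $\C$ has local left identities, then Theorem~\ref{thm-left} gives a left unit $J$, and
\[
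 (h_A*J)(B^\bot)\cong(J*h_B)(A^\bot)\cong\C(B,A^\bot)\cong\C(A^{\bot\bot},B^\bot)
\]
naturally in $A$ and $B$. So $h_A*J\cong h_{A^{\bot\bot}}$ naturally, and $-*J$ is an equivalence. Condition (c) holds with $D=J$, and $\C$ is promonoidal.
\end{remark}

\section{Identities without units}\label{s-examples}
We end with examples showing that the remaining hypotheses are needed.

\subsection{Discrete examples}
A semigroup $S$ is a discrete prosemigroup category, with $h_s*h_t\cong h_{st}$. If $J$ is a left unit and $J(s)\neq\varnothing$, then $h_{st}$ is a summand of $h_t$ for every $t$, so $s$ is a left identity of $S$. The same holds on the right. Hence there is a promonoidal unit only when $S$ is a monoid.

\begin{example}[Both sides are needed]\label{ex-sides}
Let $S$ have two elements, with $st=t$. Each $h_s$ is a left unit, but $S$ is not a monoid.
\end{example}

\begin{example}[Retracts are not enough]
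Let $S=\{a,b,0\}$ be the semilattice with $ab=0$. Every $X$ is both a summand and a retract of $(h_a\sqcup h_b)*X$ whenever $X(0)\ne\varnothing$, and is a summand of it in any case. Yet $S$ is not a monoid. For an example in which every $X$ is a retract of $K*X$, take $\C$ to be the terminal category and $P$ a two-element set, so that $X*Y=X\times P\times Y$ with the evident associator. Every set $X$ is naturally a retract of $1*X$ and of $X*1$, but no $K$ fixes the one-element set.
\end{example}

\begin{example}[Large functors are needed]
Let $S=(\mathbb N,\min)$. A finitely presentable functor has finite support, so it is fixed on both sides by $h_n$ for large $n$. But $S$ is not a monoid. If we replace $\mathbb N$ by the successor cardinal $\kappa^+$ of an infinite cardinal $\kappa$, the same is true of every functor of size at most $\kappa$. So the functors in (b) cannot be bounded in size independently of $\C$.
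\end{example}

\subsection{Piecewise linear examples}
The next two examples adapt the unsplit idempotent on Thompson's group studied by Freyd and Heller \cite{FH}. Its connection with objects satisfying $A\tn A\cong A$ is explained by Fiore and Leinster \cite{FL}.

Let $\G$ be the groupoid whose objects are the positive integers, and whose arrows $n\to m$ are the increasing piecewise linear bijections $[0,n]\to[0,m]$ with finitely many pieces. Placing maps side by side gives a strictly associative tensor $\oplus$, which is addition on objects. All the objects are isomorphic.

\begin{example}[Quotients are needed]
In $[\G,\Set]$ we have $h_1*X\cong X\cong X*h_1$ whenever $X$ is a coproduct of representables. However, if $Y$ and $Z$ are non-empty, then $(Y*Z)(2)$ maps onto the set of cosets of $\G(1,1)\times\G(1,1)$ in $\G(2,2)$. This set is infinite, since the coset of $f$ determines $f(1)$. So the terminal functor is not a convolution product at all, and there is no unit.
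\end{example}

Theorem~\ref{thm-main} also depends on the base of enrichment. It is not a formal property of pseudomonoids in a monoidal bicategory.

\begin{propn}\label{p-linear}
For every field $k$ there is a small $k$-linear category $\D$, with an associative bilinear tensor, having the following property. The $k$-linear convolution on $[\D,\mathbf{Vect}_k]$ has no unit, although one object $K$ satisfies $K*X\cong X\cong X*K$ for every $X$.
\end{propn}
\begin{proof}
For distinct $f,g\in\G(n,m)$, let $[0,s]$ be the longest initial interval on which they agree, and put $f<g$ if $f$ has the smaller right derivative at $s$. This is a total order, and composition on either side preserves it. In particular $\G(1,1)$ is a bi-ordered group.

The Malcev--Neumann theorem \cite{Neumann} says that the formal series with well-ordered support in a bi-ordered group, with coefficients in $k$, form a division ring. Each coefficient of a product is a finite sum. Let $\D(n,m)$ be the space of series $\sum a_ff$ with well-ordered support in $\G(n,m)$. Since all objects of $\G$ are isomorphic, multiplication of series makes $\D$ a $k$-linear category equivalent to the division ring $\D(1,1)$. Define
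\[
  \Bigl(\sum a_ff\Bigr)\oplus\Bigl(\sum b_gg\Bigr)=\sum a_fb_g\,(f\oplus g).
\]
The maps $f\oplus g$ are ordered lexicographically by $(f,g)$, so this support is well-ordered. Comparing coefficients shows that $\oplus$ is bilinear, functorial and strictly associative.

A module over a division ring is free. So every linear functor $X:\D\to\mathbf{Vect}_k$ is a direct sum of copies of $K=\D(1,-)$. As $K*K\cong\D(2,-)\cong K$, we get $K*X\cong X\cong X*K$.

A unit $J$ would satisfy $J\cong K*J\cong K$. Then $K*-$ would be fully faithful, and $\mathrm{id}_1\oplus-:\D(1,1)\to\D(2,2)$ would be surjective. But its image omits $f\oplus\mathrm{id}_1$ for every non-identity $f\in\G(1,1)$.
\end{proof}

\begin{remark}
Two questions about the braided case remain open here. We do not know whether Proposition~\ref{p-linear} has a braided analogue. Nor do we know whether a braided prosemigroup category must have a unit as soon as every functor is isomorphic to some product $Y*Z$. Without the braiding it need not, by Example~\ref{ex-sides}.
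\end{remark}

\end{document}
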